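# Graphical theory for multiply robust estimation: complete criteria and minimax rates for path-specific effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiply robust estimator remains consistent when some of its working models are wrong. Such estimators are known for natural direct and indirect effects and for many other causal parameters, but there has been no general account of how much robustness is possible. We give a complete graphical answer for identified path-specific effects in causal diagrams with hidden variables. A set of likelihood factors may be misspecified if and only if the effect would remain identified were their variables given a hidden common cause. A further reachability criterion decides which lists of such sets can be tolerated by one estimator, uniformly over the union model. For diagrams without hidden variables we also determine when a multiply robust estimating function exists, and we find the minimax rate for arbitrary nuisance errors, which is a bottleneck path formula. The lower bounds apply to all estimators and are attained by explicit ones. It follows that the triply robust mediation estimator is maximally robust and rate optimal, that two individually sufficient working models may admit no doubly robust estimator, and that a multiply robust estimator can exist when no multiply robust estimating function does.

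## 1. Introduction

Causal analyses of observational data rely on working models for several components of the data distribution. With many confounders, some of these models will be wrong. For an exposure $E$, mediator $M$, outcome $Y$ and covariates $X$, natural direct and indirect effects depend on the mediation functional

$$\theta=\mathbb E\int \mathbb E(Y\mid E=1,M=m,X)\,dF(m\mid E=0,X).\tag{1}$$

Tchetgen Tchetgen and Shpitser (2012) constructed an estimator of (1) that is consistent whenever two of the three models for exposure, mediator and outcome are correct. Their approach has since been carried to many path-specific, longitudinal and hidden-variable problems.

These results are sufficient conditions attached to particular estimators. For identification there are complete graphical criteria, which say when every method must fail. No such criterion has been available for robustness, although the existence question goes back to Robins and Rotnitzky (2001). Given a diagram and an effect, one would like to know:

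(i) which sets of working models can be wrong together;

(ii) for which lists of such sets one estimator succeeds, whichever set is the wrong one;

(iii) what accuracy is attainable when every working model is only approximately right.

We answer (i) and (ii) for diagrams with or without hidden variables, and (iii) for diagrams without them.

The answer to (i) is that misspecification acts as unmeasured confounding. Factors that depend on a continuous covariate in an unknown way behave, in any finite sample, as if they shared a hidden cause.

The answer to (ii) does not follow from the answer to (i). For the total effect in $A\to M\to Y$, a correct treatment model is enough for root-$n$ estimation, and so is a correct mediator model. Yet no estimator is uniformly consistent when we know only that one of the two is correct.

All three answers are governed by one graphical object, a *recanting pair*, defined in Section 2. Section 3 gives the existence theorem, and Section 4 treats estimating functions and minimax rates. Section 5 contains applications, and Section 6 relates the results to earlier work. Proofs are in the Appendix.

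## 2. Path-specific functionals and working models

### 2.1. Identification

We observe $n$ independent copies of $O=(X,V)$. The covariate $X\in[0,1]^p$ has an arbitrary distribution. The vector $V=(V_j:j\in\mathcal V)$ is indexed by the vertices of a directed acyclic graph $\mathcal G$. The covariate is a parent of every vertex and is not drawn. There may also be hidden variables, which have no parents other than $X$ and are independent given $X$.

Given $X$, its observed parents $\mathrm{pa}(j)$ and its hidden parents, $V_j$ has density $q_j$ with respect to a probability measure $\nu_j$. Write $\nu$ for the product of the $\nu_j$. The *districts* are the classes of the equivalence relation generated by sharing a hidden parent. Without hidden variables, each vertex is a district.

Each edge $i\to j$ between observed vertices carries a *label*, which is either a value of $V_i$ or the symbol $*$. Edges labelled $*$ are *natural*. A vertex with a non-natural outgoing edge is a *treatment*. For a function $r_j$ of $(v_j,v_{\mathrm{pa}(j)})$, let $r_j^\ell$ be obtained by replacing $v_i$ with the label of $i\to j$ whenever that label is a value. For $C\subset\mathcal V$, define

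$$Q_C=\int\prod_{j\in C}q_j\,dP(u\mid x),\qquad Q^\ell_C=\int\prod_{j\in C}q^\ell_j\,dP(u\mid x),$$

where $u$ collects the hidden variables. Thus $p=Q_{\mathcal V}$ is the density of $V$ given $X=x$. For a nonempty set $\mathcal Y$ of outcome vertices and a function $f$, the target is

$$\theta=\mathbb E(\psi_X),\qquad \psi_x=\int f(v_{\mathcal Y})\,Q^\ell_{\mathcal V}\,d\nu .\tag{2}$$

This is the mean outcome under an edge intervention (Shpitser and Tchetgen Tchetgen, 2016). It covers total effects, static longitudinal regimes and path-specific effects. Formula (1) has label $0$ on $E\to M$, label $1$ on $E\to Y$ and label $*$ on $M\to Y$.

Call $B\subset C$ *ancestral in* $C$ if no edge goes from $C\setminus B$ to $B$. Directly from the definition (Tian and Pearl, 2002),

$$Q_C=\prod_{D}Q_{C\cap D},\qquad Q_B=\int Q_C\,d\nu_{C\setminus B}\quad\text{if $B$ is ancestral in $C$},\tag{3}$$

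where $D$ ranges over districts. Each $Q_D$ is determined by $p$.

Let $R$ be the set of *relevant* vertices: those in $\mathcal Y$ or with a directed path of natural edges to $\mathcal Y$. Integrating out the other vertices gives

$$\psi_x=\int fQ^\ell_R\,d\nu,\qquad Q^\ell_R=\prod_DQ^\ell_{D\cap R}.$$

We assume that the effect is identified, in the sense that each $Q^\ell_{D\cap R}$ is determined by $Q_D$. This is the form in which the identification algorithm returns path-specific effects (Shpitser, 2013). It is automatic without hidden variables.

### 2.2. Working models

The analyst has a *pilot*: a law of the above form, with kernels $\hat Q_C$ and density $\hat p$. It is treated as fixed, for instance because it was fitted on an independent sample. For a union of districts $U$, let

$$\mathcal M_U=\{P: Q_D=\hat Q_D\text{ for every district }D\not\subset U\}.$$

The factors in $U$ may be arbitrarily wrong. For a nonempty family $\mathcal U$ of such sets, the union model is $\mathcal M_{\mathcal U}=\bigcup_{U\in\mathcal U}\mathcal M_U$. Triple robustness in (1) corresponds to $\mathcal U=\{\{E\},\{M\},\{Y\}\}$.

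We fix a sufficiently large constant $\Gamma$ and impose the following throughout.

*Boundedness and positivity:* $|f|\le1$; all $q_j$ and $\hat q_j$ lie in $[1/\Gamma,\Gamma]$; each treatment has at most $\Gamma$ values, with $\nu_j$ uniform.

Other variables may be discrete, continuous or multivariate. A *design* is a choice of state spaces, $f$ and pilot, in which distinct labels on edges out of a vertex denote distinct values. As in completeness theorems for identification, positive results hold for every design, and negative results exhibit a design. Constants $c,C>0$ depend only on the labelled graph and $\Gamma$.

### 2.3. Recanting pairs

A *route from* $A$ is a directed path $A\to z_1\to\cdots\to z_L$ with $L\geq1$ and $z_L\in R$, all of whose edges after the first are natural. Its *label* is that of its first edge, its *support* is $\{z_1,\dots,z_L\}$, and its *end* is $z_L$. We also allow the *trivial route* from $A$, which has label $*$, support $\{A\}$ and no end.

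**Definition.** A *recanting pair* consists of two routes from the same vertex with different labels. We write it as $(F,Z)$, where $F$ is the set of their ends and $Z$ is the union of their supports.

Thus $F\subset Z$, $|F|\in\{1,2\}$ and $|Z|\ge2$. The name follows the recanting witness of Avin, Shpitser and Pearl (2005): the two routes require different values of one treatment.

## 3. Existence of multiply robust estimators

**Theorem 1.** *Consider the condition*

$$\text{no recanting pair has } F\subset U\cap U' \text{ and } Z\subset U\cup U' \text{ for any } U,U'\in\mathcal U,\tag{4}$$

*where $U=U'$ is allowed.*

*(i) If (4) holds, then for every design there is an estimator with*

$$\sup_{P\in\mathcal M_{\mathcal U}}\mathbb E_P|\hat\theta-\theta|\le Cn^{-1/2}.$$

*(ii) If (4) fails, there is a design with finite state spaces in which, for every $n$ and every estimator,*

$$\sup_{P\in\mathcal M_{\mathcal U}}P(|\hat\theta-\theta|\ge c)\ge 1/3 .$$

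*(iii) If some recanting pair has $Z\subset U$, there is such a design in which, for every estimator sequence and every $a_n\to0$, there is a fixed $P\in\mathcal M_U$ at which $\hat\theta_n-\theta$ is not $O_P(a_n)$.*

For each pair $U,U'$, the proof constructs a bounded function $\varphi_{UU'}(O)$ whose mean is $\theta$ under both $\mathcal M_U$ and $\mathcal M_{U'}$. With $\mathbb P_n$ the sample average, the estimator in (i) is

$$\hat\theta=\max_{U\in\mathcal U}\ \min_{U'\in\mathcal U}\ \mathbb P_n\varphi_{UU'} .\tag{5}$$

Condition (4) is checked by a reachability computation for each pair $U,U'$. For a single set it has a causal reading.

**Corollary 1.** *The effect is uniformly consistently estimable in $\mathcal M_U$, for every design, if and only if it remains identified when a hidden common parent of all vertices in $U$ is added to the diagram.*

## 4. Estimating functions and minimax rates

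In this section there are no hidden variables. Let $\Delta$ be the family of all subsets of members of $\mathcal U$. Say that $\Delta$ *carries* the recanting pair $(F,Z)$ if $F\cup\{z\}\in\Delta$ for every $z\in Z$.

**Theorem 2.** *The following are equivalent.*

*(i) For every design there is a bounded $\varphi(O)$ with $\mathbb E_P\varphi=\theta(P)$ for all $P\in\mathcal M_{\mathcal U}$.*

*(ii) $\Delta$ carries no recanting pair.*

*Under (ii), $\varphi$ is given by an explicit recursion and $|\varphi|\le C$.*

Condition (ii) is stronger than (4), because the sets $F\cup\{z\}$ may be spread over more than two members of $\mathcal U$.

We now let every factor be wrong. Following Balakrishnan, Kennedy and Wasserman (2023), we assume only error bounds for the pilot. For $\varepsilon\in[0,1]^{\mathcal V}$, let

$$\mathcal M(\varepsilon)=\Big\{P:\ \mathbb E_P\!\int(q_j-\hat q_j)^2\,d\nu\le\varepsilon_j^2\ \text{ for all } j\Big\},$$

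$$\mathcal R_n(\varepsilon)=\sup_{\text{designs}}\ \inf_{\hat\theta}\ \sup_{P\in\mathcal M(\varepsilon)}\mathbb E_P|\hat\theta-\theta| .$$

Define

$$\rho(\varepsilon)=\max_{\text{recanting pairs }(F,Z)}\ \ \min_{d\in F,\ z\in Z\setminus\{d\}}\ \varepsilon_d\,\varepsilon_z,\tag{6}$$

with $\rho=0$ if there is no recanting pair.

**Theorem 3.** *For every $n$ and $\varepsilon$,*

$$c\{n^{-1/2}+\rho(\varepsilon)\}\le\mathcal R_n(\varepsilon)\le C\{n^{-1/2}+\rho(\varepsilon)\}.$$

*The upper bound is attained by $\mathbb P_n\varphi$, with $\varphi$ from Theorem 2 applied to*

$$\Delta_\varepsilon=\{I\subset\mathcal V:\ \varepsilon_i\varepsilon_j>\rho(\varepsilon)\text{ for all distinct } i,j\in I\}.$$

Formula (6) is a widest-path problem and can be evaluated in polynomial time. One accurately estimated factor anywhere in $Z$ reduces the contribution of that pair.

## 5. Applications

### 5.1. Mediation with any number of mediators

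Let $\mathcal G$ be complete with order $E,M_1,\dots,M_K,Y$. Give each edge out of $E$ the label $0$ or $1$, and let the other edges be natural. Divide the vertices into three groups: $\{E\}$, the children of $E$ with label $0$, and those with label $1$.

**Corollary 2.** *A uniformly consistent estimator exists in $\mathcal M_{\mathcal U}$, for every design, if and only if each $U\in\mathcal U$ lies within one group. The minimax rate is*

$$n^{-1/2}+\max\{\varepsilon_i\varepsilon_j:\ i,j\text{ in different groups}\}.$$

*The lower bounds hold with all of $V$ binary and $f(y)=y$.*

When both labels occur, triple robustness is therefore the exact limit, whatever the number of mediators. For (1), the rate is

$$n^{-1/2}+\varepsilon_E\varepsilon_M+\varepsilon_E\varepsilon_Y+\varepsilon_M\varepsilon_Y,$$

and the estimator of Tchetgen Tchetgen and Shpitser (2012) attains it.

### 5.2. Longitudinal treatments

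Take the complete graph on $A_1,L_1,\dots,A_T,L_T=Y$ with a static regime. Every recanting pair contains the trivial route from some $A_t$ and has an end $L_s$ with $s\ge t$. Each such $(A_t,L_s)$ arises from a single edge. Hence

$$\rho=\max_{t\le s}\varepsilon_{A_t}\varepsilon_{L_s}.$$

The maximal tolerable sets are $\{L_1,\dots,L_k,A_{k+1},\dots,A_T\}$ for $k=0,\dots,T$. The known $(T+1)$-fold robustness (Tchetgen Tchetgen, 2009; Molina et al., 2017) thus cannot be improved with models for likelihood factors.

### 5.3. Two chains

For the total effect in $A\to M\to Y$, the recanting pairs are $(\{M\},\{A,M\})$ and $(\{Y\},\{A,M,Y\})$. Each of $\{M,Y\}$ and $\{A,Y\}$ is tolerable alone, but together they violate (4). This is the example of Section 1. The rate is

$$n^{-1/2}+\varepsilon_A\varepsilon_M+\varepsilon_Y\min(\varepsilon_A,\varepsilon_M).$$

Taking $\varepsilon=(0,1,1)$ and $\varepsilon=(1,0,1)$ shows that no estimator attains this rate for all $\varepsilon$ at once.

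For $A\to M_1\to M_2\to Y$, take $\mathcal U=\{\{A,Y\},\{M_1,Y\},\{M_2,Y\}\}$. The outcome model is unrestricted, and two of the other three models are correct. Condition (4) holds, so a triply robust root-$n$ estimator exists. The median of the three pairwise estimators is one. However, $\Delta$ carries $(\{Y\},\{A,M_1,M_2,Y\})$, so there is no triply robust estimating function. A search through unbiased estimating equations would wrongly conclude that triple robustness is impossible here.

### 5.4. Hidden variables

Consider an identified total effect of one treatment $A$, with district $D_A$. By Theorem 1, an estimator that is doubly robust between $D_A$ and the remaining districts exists if and only if $D_A$ contains no relevant child of $A$. This is the primal fixability condition of Bhattacharya, Nabi and Shpitser (2022), restricted to relevant children, and it is now seen to be necessary.

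The condition holds in the front-door diagram. It fails in the napkin diagram $B_1\to B_2\to A\to Y$, where $B_1$ shares one hidden parent with $A$ and another with $Y$. There the effect is identified, but no rate of convergence can be guaranteed if $Q_{D_A}$ is misspecified, even when the remaining factor is known.

## 6. A comparison to some existing results

Sufficient conditions for multiple robustness were given by Molina et al. (2017) for factorized likelihoods, and by Miles et al. (2020), Zhou (2022) and Ou, He and Nabi (2026) for path-specific effects. The last of these groups factors by treatment assignment. For hidden variables, see Fulcher et al. (2020) and Bhattacharya, Nabi and Shpitser (2022). The robustness attained in Sections 5.1, 5.2 and 5.4 belongs to this literature. What is new there is that no estimator does better.

Robins and Rotnitzky (2001) and Ying (2024) give tangent-space conditions for doubly robust estimating functions. Rotnitzky, Smucler and Robins (2021) characterize influence functions with a mixed bias. These results concern two nuisance functions and a restricted class of procedures. Section 5.3 shows that the restriction matters once there are three submodels.

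Structure-agnostic lower bounds were obtained by Balakrishnan, Kennedy and Wasserman (2023) for quadratic and bilinear functionals, and by Jin and Syrgkanis (2025) for linear functionals of a generalized regression. Their rates involve at most two nuisance errors. Theorem 3 covers any number of factors and any graph. Its minimum over a path has no counterpart in those rates.

Several proof ideas are borrowed. Randomizing over a continuous covariate is due to Robins and Ritov (1997), and conclusions like Theorem 1(iii) go back to Ritov and Bickel (1990). Products of perturbations appear in Evans's (2018) study of hidden-variable models. Combining pairwise linear estimators, as in (5), follows Cai and Low (2004) and Juditsky and Nemirovski (2020).

## 7. Discussion

The attainable robustness of a path-specific effect can be read from its diagram. Three limits on scope should be noted.

First, the working models are for likelihood factors. Models for derived quantities, such as nested regressions, lead to other union models (Luedtke et al., 2017; Qi and Zhang, 2026). Second, the lower bounds are worst-case over designs and assume no smoothness in $X$. Special pilots, small state spaces or further structure may allow more. Third, Theorems 2 and 3 are proved only without hidden variables. The exact rate with hidden variables remains open.

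## Appendix

We suppress $x$ when it is fixed.

### A.1. Three lemmas

Call $C\subset\mathcal V$ *coherent* if, for each vertex $A$, all edges from $A$ into $C\cap R$ have the same label, and this label is $*$ when $A\in C$. For coherent $C$, let $\sigma_C$ act on functions of $v$ by replacing $v_A$ with that common label whenever it is a value. Three facts follow from the definition:

* $C\cap R$ is ancestral in $C$.
* $\sigma_CQ_{C\cap R}=Q^\ell_{C\cap R}$.
* If $B\subset C\cap R$, then $\sigma_B$ and $\sigma_C$ agree on functions of $v_{B\cup\mathrm{pa}(B)}$.

**Lemma 1.** *Let $F\subset W\cap R$, and let $K$ consist of $F$ and the vertices with a directed path to $F$ inside $W$. If no recanting pair has its ends in $F$ and its support in $W$, then $K$ is coherent and $K\subset R$.*

*Proof.* Define $K^\circ\subset R$ in the same way, using only natural paths. Any edge $A\to z$ with $z\in K^\circ$ extends to a route with end in $F$ and support in $W$. Two such edges from $A$ must therefore have the same label. If $A\in W$, comparison with the trivial route shows that the label is $*$. Hence $K=K^\circ$, and $K$ is coherent. ∎

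Taking $W=U$ and $F=U\cap R$ shows that $U$ is coherent if it contains the support of no recanting pair.

For the rest of this subsection there are no hidden variables. Let $H_j$ be the space of bounded functions $r_j(v_j,v_{\mathrm{pa}(j)})$ with $\int r_j\hat q_j\,d\nu_j=0$. A *product on* $I$ is a function $r_I=\prod_{j\in I}r_j$ with specified factors $r_j\in H_j$. Its *value* is

$$\mathrm{val}(r_I)=\int f\,\hat Q^\ell_{\mathcal V}\prod_{j\in I}r_j^\ell\,d\nu .$$

If $q_j=\hat q_j(1+r_j)$ for all $j$, then

$$p=\hat p\sum_{I\subset\mathcal V}r_I,\qquad \psi=\sum_{I\subset\mathcal V}\mathrm{val}(r_I).\tag{7}$$

Since $\psi$ does not depend on irrelevant factors, $\mathrm{val}(r_I)=0$ unless $I\subset R$.

**Lemma 2.** *For each recanting pair $(F,Z)$ there is a design, with finite state spaces and a pilot not depending on $x$, that has the following property. There are products $r^{(1)},\dots,r^{(m)}$, on sets $I_k$ of the form $F\cup\{z\}$ with $z\in Z$, such that*

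$$\sum_kr^{(k)}=0,\qquad \gamma:=\sum_k\mathrm{val}(r^{(k)})\neq0 .$$

*Proof.* Let the routes start at $A$. One label is a value $a$. Let $a'$ be the other label if that is a value, and any value other than $a$ if it is $*$. Put

$$h(v_A)=1(v_A=a)-1(v_A=a').$$

Under the pilot, $V_A$ is uniform whatever its parents. Every other variable consists of the $\pm1$ bits described below, which are conditionally independent given the parents. An independent uniform component is added where needed to supply distinct label values.

* For each nontrivial route $A\to z_1\to\cdots\to z_L$, put $\xi_0=h(V_A)$. For $1\le i<L$, give $z_i$ a new bit $\xi_i$ with conditional mean $\xi_{i-1}/2$.
* For each $d\in F$, choose a natural path from $d$ to $\mathcal Y$, possibly of length zero. Give $d$ a new fair bit $\zeta_d$. Give each later vertex on the path a new bit whose conditional mean is half the preceding bit.

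Let $f$ be the product over $d\in F$ of the last bits of these paths, and let $\zeta=\prod_{d\in F}\zeta_d$. Under $\hat Q^\ell_{\mathcal V}$, the variable $f\zeta$ has a mean $\kappa>0$ and is independent of $V_A$.

Along a nontrivial route, telescoping gives

$$h(V_A)\,\zeta=2^{L-1}\xi_{L-1}\zeta-\sum_{i=1}^{L-1}2^i(\xi_i-\xi_{i-1}/2)\,\zeta .$$

The first term is a product on $F$, with $\xi_{L-1}$ absorbed into the factor at $z_L$. The $i$th summand is a product on $F\cup\{z_i\}$. If $z_i\in F$, the residual is absorbed into the factor $\zeta_{z_i}$, which remains centred.

Passing from each factor $r_j$ to $r_j^\ell$ changes only $\xi_0$, because the later edges are natural. The total value of the right side is therefore $\kappa h(b)$ if the route's label is a value $b$. It is $\kappa\,\mathbb Eh(V_A)=0$ if the label is $*$. For the trivial route, $h(V_A)\zeta$ is itself a product on $F\cup\{A\}$, with value $0$.

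The two routes thus give two expansions of the same function. One has total value $\kappa$, and the other has total value $-\kappa$ or $0$. Subtract them. ∎

By multiplying all the products by one small constant, we may assume that every factor satisfies $|r_j|\le1/2$ and $|\hat q_jr_j|\le1$.

A *type* is a conditional law of $V$, with its density $p$ and effect $\psi$. Given $k$, amplitudes $t_j\in[0,1]$ and signs $s_j$ for $j\in I_k$, consider the type with $q_j=\hat q_j(1+s_jt_jr^{(k)}_j)$ on $I_k$ and $q_j=\hat q_j$ elsewhere. Average uniformly over sign vectors with $\prod s_j=\eta$, where $\eta\in\{-1,1\}$. This removes the terms of (7) indexed by nonempty proper subsets of $I_k$. Writing $t=\prod t_j$, the mean density and mean effect are

$$\hat p\,(1+\eta t\,r^{(k)})\qquad\text{and}\qquad\hat\psi+\eta t\,\mathrm{val}(r^{(k)}).\tag{8}$$

**Lemma 3.** *Let $\pi,\pi'$ be distributions on finitely many types, with equal mean densities and with mean effects differing by $\delta>0$. Consider the laws under which $X$ is uniform and the type at $X$ has distribution exactly $\pi$ or exactly $\pi'$. For every $n$ and every estimator, one of these laws has $P(|\hat\theta-\theta|\ge\delta/2)\ge1/3$.*

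*Proof.* Cut the range of the first coordinate of $X$ into $N$ equal cells. Regard each cell as a circle, divide it into arcs with lengths proportional to $\pi$, and rotate the cells by independent uniform angles. This defines a prior under which $\theta$ is constant. Do the same for $\pi'$.

With probability at least $1-n^2/N$, the observations fall in distinct cells. Given such covariates, the $V$'s are independent with the common mean density under either prior. The two mixtures are therefore within $n^2/N$ in total variation. Take $N\geq 3n^2$ and apply the two-point testing bound. ∎

### A.2. Proof of Theorem 1

**Part (i).** Fix $U,U'\in\mathcal U$. Both are coherent by Lemma 1. For $B$ ancestral in $C$, and for a coherent union of districts $U$, define

$$T_{C,B}\,g=\hat Q_B^{-1}\int g\,\hat Q_C\,d\nu_{C\setminus B},\qquad \Lambda_U(g)=\int f\,\hat Q^\ell_R\ \sigma_U(T_{U,U\cap R}\,g)\,d\nu .$$

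Under $\mathcal M_U$, the ratio $g=p/\hat p$ equals $Q_U/\hat Q_U$. By (3) and coherence,

$$\sigma_U(T_{U,U\cap R}\,g)=Q^\ell_{U\cap R}/\hat Q^\ell_{U\cap R}.$$

The other districts are correct, so $\Lambda_U(g)=\psi$.

Put $W=U\cup U'$, and let $K$ be the set in Lemma 1 for $F=U\cap U'\cap R$. By (4), $K$ is coherent and contained in $R$. It is also ancestral in $W$. List $W\setminus K$ in topological order as $d_1,\dots,d_b$. Then each $K_t=K\cup\{d_1,\dots,d_t\}$ is ancestral in $W$. Put $g_t=T_{W,K_t}g$, so that $g_b=g$, and define

$$\Lambda(g)=\int f\hat Q^\ell_R\,\sigma_Kg_0\,d\nu+\sum_{t:\,d_t\in U\setminus U'}\Lambda_U(g_t-g_{t-1})+\sum_{t:\,d_t\in U'\setminus U}\Lambda_{U'}(g_t-g_{t-1}).$$

We claim that $\Lambda(p/\hat p)=\psi$ under $\mathcal M_U$. The claim for $\mathcal M_{U'}$ is symmetric. Under $\mathcal M_U$, (3) gives

$$g_t=Q_{K_t\cap U}/\hat Q_{K_t\cap U}.$$

We compare $\Lambda(g)$ with the telescoping sum $\Lambda_U(g)=\Lambda_U(g_0)+\sum_t\Lambda_U(g_t-g_{t-1})$.

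First, if $d_t\notin U$ then $g_t=g_{t-1}$, so these increments contribute to neither sum.

Second, $g_0$ depends only on $v_{B\cup\mathrm{pa}(B)}$, where $B=K\cap U\subset U\cap R$. This set of coordinates avoids $U\setminus R$, so $T_{U,U\cap R}\,g_0=g_0$. Also $\sigma_Ug_0=\sigma_Bg_0=\sigma_Kg_0$. The first term of $\Lambda(g)$ is therefore $\Lambda_U(g_0)$.

It remains to treat $d=d_t\in U\cap U'$. Such a vertex is irrelevant, since $U\cap U'\cap R\subset K$. It suffices to show that

$$\int(g_t-g_{t-1})\,\hat Q_U\,d\nu_{U\setminus R}=0 .$$

The set $S=U\cap(R\cup K_t)$ is ancestral in $U$, and neither $g_t$ nor $g_{t-1}$ depends on $v_{U\setminus S}$. Integrating out those coordinates replaces $\hat Q_U$ by $\hat Q_S$.

Let $D$ be the district of $d$. Since $D\subset U\cap U'$, we have $D\cap R\subset K$, and hence $D\cap S=D\cap K_t$. The vertex $d$ has no child in $U\cap R$ or in $K_t$. So the only district factor of $\hat Q_S$ that depends on $v_d$ is $\hat Q_{D\cap K_t}$. By (3),

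$$\int g_t\,\hat Q_{D\cap K_t}\,d\nu_d=g_{t-1}\hat Q_{D\cap K_{t-1}}=\int g_{t-1}\hat Q_{D\cap K_t}\,d\nu_d .$$

This proves the claim.

The functional $\Lambda$ is built from multiplications by bounded functions, integrations over coordinates, and substitutions of treatment values. Each is bounded on $L^1(\nu)$; for substitutions this holds because treatment values have mass at least $1/\Gamma$. Hence $\Lambda(g)=\int g\,\varphi_{UU'}\,\hat p\,d\nu$ for a jointly measurable $\varphi_{UU'}(x,v)$ bounded by $C$. It follows that $\mathbb E(\varphi_{UU'}\mid X)=\psi_X$ under both submodels.

If $P\in\mathcal M_{U_0}$, the estimator (5) satisfies

$$\min_{U'}\mathbb P_n\varphi_{U_0U'}\le\hat\theta\le\max_U\mathbb P_n\varphi_{UU_0}.$$

Every average in this display is unbiased and has variance at most $C/n$. This proves (i).

**Part (ii).** Take the hidden variables to be degenerate, and apply Lemma 2 to a pair violating (4). Each $I_k$ lies in $U$ or in $U'$. Use amplitudes $t_j=1$.

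Let $\pi$ select each $k$ with $I_k\subset U$ with probability $1/m$, and then draw signs with $\eta=1$. Let $\pi'$ select each remaining $k$ with probability $1/m$, and then draw signs with $\eta=-1$. Both put their remaining mass on the pilot.

By (8), the mean densities agree and the mean effects differ by $|\gamma|/m$. Laws built from $\pi$ lie in $\mathcal M_U$, and those built from $\pi'$ lie in $\mathcal M_{U'}$. Apply Lemma 3.

**Part (iii).** Use the types of part (ii) with $U'=U$. Let $\mathcal T$ be the set of measurable maps $\tau$ from $[0,1]$ to these types. With distance $\mathrm{Leb}\{\tau\ne\tau'\}$, it is a complete metric space. Each $\tau$ defines a law $P_\tau\in\mathcal M_U$ with $X$ uniform.

Suppose the error is $O_P(a_n)$ at every $P_\tau$. Then the sets

$$\mathcal T_k=\{\tau:\ P_\tau(|\hat\theta_n-\theta(P_\tau)|>ka_n)\le1/4\text{ for all }n\ge k\}$$

cover $\mathcal T$. They are closed, because $\theta(P_\tau)$ is continuous and $P_\tau^n$ is continuous in total variation. By Baire's theorem, some $\mathcal T_k$ contains a ball. It therefore contains every map agreeing with a fixed $\tau_0$ outside some interval $[0,\lambda]$.

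Run the construction of Lemma 3 inside that interval. For every $n$, some map in the ball gives an error of at least $\lambda|\gamma|/(2m)$ with probability at least $1/3$. This contradicts $ka_n\to0$. ∎

### A.3. Proof of Corollary 1

If $U$ contains the support of no recanting pair, it is coherent. Then

$$\psi=\int f\,(\sigma_UQ_{U\cap R})\,Q^\ell_{R\setminus U}\,d\nu$$

holds also in the enlarged diagram, where $U$ is a district and the other districts are unchanged. The right side is identified.

Otherwise, take $\pi$ and $\pi'$ from part (ii), with $U'=U$, as two distributions of the new hidden parent. They give the same observed law and different effects. Theorem 1 completes the proof. ∎

### A.4. Proof of Theorem 2

Suppose $\Delta$ carries a recanting pair, and take the design of Lemma 2. If $\varphi$ is unbiased on $\mathcal M_{\mathcal U}$, put $\bar\varphi(v)=\int\varphi(x,v)\,dx$. Apply unbiasedness to laws with $X$ uniform and a constant type. By (8),

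$$\int\bar\varphi\,\hat p\,r^{(k)}\,d\nu=\mathrm{val}(r^{(k)})\quad\text{for each }k .$$

Summing over $k$ gives $0=\gamma$, a contradiction.

Now suppose $\Delta$ carries no recanting pair. For $F\in\Delta$ and $W\supset F$, we construct a linear functional $\Lambda_{F,W}$ such that

$$\Lambda_{F,W}(r_I)=\mathrm{val}(r_I)\quad\text{for all products on }I\in\Delta\text{ with }F\subset I\subset W.\tag{9}$$

Write $P_dg=\int g\,\hat q_d\,d\nu_d$, with the other coordinates held fixed. We use induction on $|W\setminus F|$ and apply the first rule that fits.

1. Suppose $F\cup\{z\}\notin\Delta$ for some $z\in W\setminus F$. Set $\Lambda_{F,W}=\Lambda_{F,W\setminus\{z\}}$. No set $I$ in (9) contains $z$.

2. Suppose some $d\in W\setminus F$ has no child in $W$. Set
$$\Lambda_{F,W}(g)=\Lambda_{F,W\setminus\{d\}}(P_dg)+\Lambda_{F\cup\{d\},W}(g-P_dg).$$
If $d\notin I$, then $r_I$ does not depend on $v_d$, so $P_dr_I=r_I$. If $d\in I$, only $r_d$ depends on $v_d$, so $P_dr_I=0$. In either case (9) follows by induction.

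3. Otherwise, every vertex of $W\setminus F$ has a directed path to $F$ inside $W$. If $F\not\subset R$, all values in (9) vanish, and we set $\Lambda_{F,W}=0$. If $F\subset R$, a recanting pair with ends in $F$ and support in $W$ would be carried by $\Delta$, because rule 1 did not apply. Lemma 1 then shows that $W$ is coherent and contained in $R$. Set
$$\Lambda_{F,W}(g)=\int f\,\hat Q^\ell_{\mathcal V}\,\sigma_Wg\,d\nu .$$
For $I\subset W$ we have $\sigma_Wr_I=\prod_{j\in I}r_j^\ell$, which gives (9).

As before, $\Lambda=\Lambda_{\emptyset,\mathcal V}$ has the form $\Lambda(g)=\int g\,\varphi\,\hat p\,d\nu$ with $|\varphi|\le C$. For any law, take $r_j=q_j/\hat q_j-1$. Then (7) and (9) give

$$\mathbb E(\varphi\mid X=x)-\psi_x=\sum_{I\notin\Delta}\{\Lambda(r_I)-\mathrm{val}(r_I)\}.\tag{10}$$

Under $\mathcal M_U$, every $I\notin\Delta$ contains a vertex outside $U$, whose factor $r_j$ is zero. So the sum vanishes. ∎

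### A.5. Proof of Theorem 3

**Upper bound.** The family $\Delta_\varepsilon$ is closed under taking subsets. If it carried $(F,Z)$, every product $\varepsilon_d\varepsilon_z$ in (6) for that pair would exceed $\rho$, which is impossible. So (10) applies.

Each $I\notin\Delta_\varepsilon$ contains distinct $i,j$ with $\varepsilon_i\varepsilon_j\le\rho$. All factors are bounded, and substitution of treatment values is bounded on $L^2(\nu)$. The corresponding term of (10) is therefore at most

$$C\|r_i\|_{L^2(\nu)}\|r_j\|_{L^2(\nu)}.$$

Averaging over $X$ and applying Cauchy–Schwarz bounds the bias by $C\rho$. The variance is at most $C/n$.

**Lower bound.** Suppose $\rho>0$, and apply Lemma 2 to a pair attaining (6). For each $k$ we choose $\lambda_k\in(0,1]$ and $t_{kj}\in[0,1]$ such that

$$\lambda_k\prod_{j\in I_k}t_{kj}=\rho,\qquad \lambda_kt_{kj}^2\le\varepsilon_j^2\quad(j\in I_k).$$

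If $I_k=\{d\}$, take $\lambda_k=1$ and $t_{kd}=\rho\le\varepsilon_d$.

Otherwise, let $i,j$ be the two members of $I_k$ with smallest errors, with $\varepsilon_i\le\varepsilon_j$. At least one of them lies in $F$, so $\varepsilon_i\varepsilon_j\ge\rho$. Take $\lambda_k=\varepsilon_j^2$ and $t_{ki}=\rho/\varepsilon_j^2$, and set the other amplitudes to $1$.

Let $\pi$ select $k$ with probability $\lambda_k/m$ and then draw signs with $\eta=1$. Its remaining mass goes to the pilot. Let $\pi'$ be the point mass at the pilot. The resulting laws lie in $\mathcal M(\varepsilon)$, because the squared error of factor $j$ is at most

$$m^{-1}\sum_{k:\,j\in I_k}\lambda_kt_{kj}^2\le\varepsilon_j^2 .$$

By (8), both mean densities equal $\hat p$, and the mean effects differ by $\rho|\gamma|/m$. Lemma 3 gives $\mathcal R_n\ge c\rho$.

For the remaining term, take $f$ to be a bit whose pilot mean is $1/2$ on one half of the covariate space and $-1/2$ on the other. Keep all factors at the pilot, and give the first half probability $1/2\pm cn^{-1/2}$. The two-point bound gives $\mathcal R_n\ge cn^{-1/2}$. ∎

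### A.6. Proof of Corollary 2

In any recanting pair, the first vertices of the two supports lie in different groups. So for any $d\in F$, some $z\in Z$ lies in a different group from $d$. Consequently (4) holds when every $U$ lies within one group, and $\rho$ is at most the stated maximum.

Conversely, let $i$ precede $j$ and lie in a different group. If $i=E$, use the trivial route and $E\to j$. Otherwise use $E\to i\to j$ and $E\to j$. Either choice is a recanting pair with $F=\{j\}$ and $Z=\{i,j\}$, so Theorems 1 and 3 apply. Taking the direct edge from $j$ to $Y$ when $j\neq Y$, the construction of Lemma 2 gives each vertex at most one bit, and $f$ is the bit of $Y$.

Finally, the uncentred influence function of Tchetgen Tchetgen and Shpitser (2012) is bounded. It is conditionally unbiased when any one factor is wrong, as shown in the proof of their Theorem 2. It therefore satisfies (10) with $\Delta$ consisting of the empty set and the singletons, and the argument of A.5 shows that it attains the rate. ∎
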